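# Total positivity and a universal boundary exponent for planar percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For independent percolation on an arbitrary planar graph, the probability that ℓ interfaces join given boundary points in nested order is shown to be log-supermodular in the positions of the points. This inequality is used to calculate a critical exponent without any form of solvability. In a half-plane of any periodic model with the box-crossing property, and for every ℓ ≥ 2, the two ends of such a connection, at scales r and R, decouple with an error of exact order r/R. The result applies to critical site percolation on the square lattice.

## 1. Introduction and results

### 1.1. Overview

Critical percolation is expected to behave in the same way on all periodic planar lattices. Grimmett and Manolescu [11] proved the box-crossing property for inhomogeneous bond percolation by transporting paths with the star–triangle transformation. Their method led to universality on isoradial graphs [12, 13]. Cardy's formula, proved by Smirnov [23] on the triangular lattice, has recently been obtained in the preprints [20, 21] for bond percolation on ℤ² and for Voronoi percolation.

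Each of these results concerns a model with a star–triangle relation or with a symmetry between the two colours. A typical model, such as site percolation on ℤ², has neither. Box-crossing is known for many such models [15, 22], and it yields three exact exponents: those of two and three arms in a half-plane, and of five arms in the plane [1, 17, 18, 19]. We know of no other exponent that has been calculated in this generality.

We calculate here a further exponent for each number of arms in a half-plane. It measures how quickly arms forget the way in which they started. Arm separation [9, 19] and coupling [8, 16] give a power law with an unspecified exponent; see also [6]. We show that the exponent equals 1 on every lattice, although the arm exponents themselves are not known even to exist. This is the value predicted by conformal field theory, in which the first correction to a boundary field is its derivative.

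The proof has three steps.

1. Nested interfaces are stochastically monotone in their endpoints, and this gives a correlation inequality.
2. By that inequality, any set of endpoints lies between two translates of a fixed set. The effect of translation is controlled by convexity.
3. A recursion over scales extends the estimate to arbitrary local changes of the model.

The first step has clear antecedents. Monotone resampling goes back to Holley [14], and was applied to conditioned percolation clusters by van den Berg, Häggström and Kahn [3], following [4]. Resampling one curve given the others is familiar from line ensembles [5] and multiple SLE [2]. Total positivity of boundary correlations is known for determinantal and Pfaffian models [7, 24]. Lemma 3.3 below is a weak form of the known three-arm estimate, and is proved for completeness.

These results fall short of full universality. In particular, we do not prove Cardy's formula for any new lattice. A natural approach to that problem requires a corresponding estimate for four arms in the whole plane. Arms may rotate there, and translation is no longer monotone.

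Section 2 contains the correlation inequality. The exponent is calculated in Section 3, with three lemmas deferred to Section 4.

### 1.2. Notation

We work with site percolation on triangulations, embedded piecewise linearly in the plane. Independently, each interior site v has colour 1 with probability p_v ∈ [0,1], and colour 0 otherwise. Site percolation on a general planar lattice is included by placing a site with parameter 0 in each face. For bond percolation, place also a site on each edge, and give the original vertices parameter 1.

Every triangle has zero or two bichromatic edges. Joining the midpoints of these edges produces disjoint simple curves, the *interfaces*. An arc of interface *touches* the vertices of the triangles that it visits. The sites touched on either side form a connected monochromatic set. For a set U of sites, N[U] denotes U together with its neighbours.

Fix an integer ℓ ≥ 2. Let G be a finite triangulation of a closed disc, with two distinct boundary sites s and t. A *staircase* is a function f on the boundary sites such that f(s) = 0, f(t) = ℓ, and f has increments in {0,1} along both boundary arcs from s to t. The two boundary edges on which f passes from i−1 to i are its *ith steps*.

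Give each boundary site v the colour f(v) mod 2. The *rainbow event* is that, for every i, the two ith steps are joined by an interface. Its probability is denoted Z(f).

### 1.3. Main results

**Theorem 1.1.** *For any G, any parameters, and any two staircases f, f′,*

$$Z(f)\,Z(f')\le Z(f\vee f')\,Z(f\wedge f').$$

A *half-plane model* is a locally finite triangulation H of ℝ × [0,∞), together with parameters, such that:

- the boundary sites are the integers;
- the triangles have diameter at most some constant w;
- H and its parameters are invariant under z ↦ z+1.

Write D(r) = {|z| ≤ r} and A(r,R) = {r < |z| < R}, both intersected with the half-plane. A *bridge* is a monochromatic path of interior sites whose first site has a neighbour on the negative axis, and whose last site has a neighbour on the positive axis.

**Definition 1.2.** A half-plane model has the *box-crossing property* if, for every λ > 1, there exists c > 0 such that the following holds. For all large r and for each colour, A(r,λr) contains a bridge of that colour with probability at least c.

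By the Harris inequality, this follows from the usual box-crossing property for the two colours. A half-plane of any periodic model can be put in the above form: cut along a periodic path, and attach one new boundary site to each period of the path. No reflection symmetry or vertical periodicity is required, so the highly inhomogeneous models of [11, Theorems 1.4, 1.5] are included.

Let r < R be positive integers.

- An *inner state at scale r* consists of boundary heights on [−r,r], decreasing from ℓ to 0 with increments in {0,−1}, and arbitrary new parameters for the interior sites of D(r).
- An *outer state at scale R* consists of boundary heights on {|x| ≥ R}, and arbitrary new parameters for finitely many interior sites with |v| ≥ R. The heights equal 0 at R and ℓ at −R. They have increments in {0,1} as x increases, and have the same limit at +∞ and −∞.

The remaining boundary heights are 0 on [r,R] and ℓ on [−R,−r]. Let Z(α,β) be the probability of the rainbow event with inner state α and outer state β. Since parameters may equal 0 or 1, a state may prescribe any colouring, or an obstacle of any shape.

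Let Δ(r,R) be the least Δ ∈ [0,∞] such that

$$Z(\alpha,\beta)Z(\alpha',\beta')\le e^{\Delta}\,Z(\alpha,\beta')Z(\alpha',\beta)\tag{1.1}$$

for all inner states α, α′ at scale r and all outer states β, β′ at scale R. Thus Δ measures the dependence between the two ends.

**Theorem 1.3.** *Consider a half-plane model with the box-crossing property, and let ℓ ≥ 2. There exist c, C, r₀ > 0 such that*

$$c\,\frac rR\le\Delta(r,R)\le C\,\frac rR,\qquad r\ge r_0,\quad R\ge Cr.$$

### 1.4. Site percolation on the square lattice

Consider critical site percolation on ℤ × {1,2,…}, and fix k ≥ 1. Let x = (x₁ < … < x_k) and y = (y₁ < … < y_k) be integer vectors with gaps at least 2. Let E_n(x,y) be the event that (x_i,1) is connected to (n+y_{k+1−i},1) for each i, by k distinct open clusters. Put x° = (2,4,…,2k) and z_n = P(E_n(x°,x°)).

**Corollary 1.4.** *Suppose that all entries of x, y and x° lie in (−r,r), and that n ≥ Cr. The following hold, with constants depending on k only.*

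(a) *The sequence (z_n) is log-convex, and c/n ≤ log(z_n/z_{n+1}) ≤ C/n.*

(b) *There exist u(x), v(y) > 0, not depending on n, such that*

$$P(E_n(x,y))=u(x)\,v(y)\,z_n\,\bigl(1+O(r/n)\bigr).$$

*The order of the error cannot be improved.*

(c) *The measures P(· | E_n(x,y)) converge as n → ∞ to a limit P_x not depending on y. For every event B determined by the sites of D(r),*

$$P(B\mid E_n(x,y))=P_x(B)\,\bigl(1+O(r/n)\bigr).$$

The measure P_x is the half-plane incipient infinite cluster with k distinct clusters.

## 2. Resampling of interfaces

### 2.1. Heights

We need a slight extension of Theorem 1.1. A *boundary condition* on G is a triple ξ = (f,S,T). Here f is a staircase, and S, T are disjoint sets of interior sites such that S ∪ f⁻¹(0) and T ∪ f⁻¹(ℓ) are connected. The sites of S receive colour 0, and those of T receive colour ℓ mod 2. Write Z(ξ) for the rainbow probability, and ν_ξ for the measure conditioned on the rainbow event. We write ξ ≤ ξ′ if f ≤ f′, S ⊇ S′ and T ⊆ T′.

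Split the sites of G into two parts, and write ξ = (α,β) for the restrictions of ξ to these parts. Restrictions are ordered in the same way.

**Proposition 2.1.** *Let α ≤ α′ and β ≤ β′, and suppose that all four combinations are boundary conditions. Then*

$$Z(\alpha,\beta')\,Z(\alpha',\beta)\le Z(\alpha,\beta)\,Z(\alpha',\beta').$$

Theorem 1.1 follows on taking S = T = ∅, with {f > f′} as the first part. Both sides are polynomials in the parameters, so we may assume in this section that 0 < p_v < 1.

On the rainbow event, let γ_i be the interface joining the ith steps. The *height* h(v) is the number of the γ_i that separate v from s. It is 1-Lipschitz for the graph distance, and

$$h=f\text{ on the boundary},\qquad h=0\text{ on }S,\qquad h=\ell\text{ on }T.\tag{2.1}$$

Conversely, let g be an integer-valued 1-Lipschitz function satisfying (2.1). Colouring by g mod 2 gives the rainbow event, since an interface separates the same two values of g along its whole length.

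A Lipschitz function on a subset of a graph extends to the whole graph. Hence Z(ξ) > 0 if and only if the values prescribed in (2.1) are 1-Lipschitz. We then call ξ *feasible*.

### 2.2. The basic transformation

Fix i. Call the colour i mod 2 *high*, and the other colour *low*. The sets

$$J^-=N[\{h\le i-2\}]\cup\{f\le i-1\}\cup S,\qquad J^+=N[\{h\ge i+1\}]\cup\{f\ge i\}\cup T$$

are determined by the interfaces γ_j with j ≠ i. They lie on opposite sides of γ_i. Colour J⁻ low and J⁺ high, and colour all other sites afresh according to their parameters. Exactly two boundary edges are now bichromatic. The *ith update* replaces γ_i by the interface that joins them.

**Lemma 2.2.** *The ith update samples γ_i from its conditional law under ν_ξ, given the other γ_j.*

*Proof.* Once the other γ_j are present, the two ith steps are necessarily joined. The conditioning therefore fixes only the colours of the sites touched by the other γ_j, and these lie in J⁻ ∪ J⁺. The sites outside J⁻ ∪ J⁺ retain their product law.

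The sites touched by γ_i are low on the side containing J⁻, and high on the side containing J⁺. Recolouring J^± as above therefore leaves γ_i unchanged. ∎

This proof is valid for arbitrary parameters with Z(ξ) > 0, and also in the half-plane.

**Lemma 2.3.** *If ξ ≤ ξ′ are feasible, then h is stochastically smaller under ν_ξ than under ν_{ξ′}.*

*Proof.* Consider a colouring with two bichromatic boundary edges, in which s is low and t is high. Let U be the high cluster of t. The side of the interface containing s is connected and disjoint from U, and every edge leaving it ends in U. It is therefore the component of s in the complement of U. Consequently the side containing t is an increasing function of the set of high sites.

Suppose that h ≤ h′ are height functions for ξ and ξ′. Then J⁻ is smaller for h′ than for h, and J⁺ is larger. If the two updates use the same fresh colours, the inequality h ≤ h′ is preserved.

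A *sweep* consists of the updates 1,…,ℓ in order. With positive probability, every fresh colour in a sweep is high. The set of high sites in each update is then the complement of J⁻. By induction on i, the outcome of this sweep does not depend on the initial state, and the outcomes for ξ and ξ′ are ordered.

The chain of sweeps thus converges from any initial state to its unique stationary law, which is given by Lemma 2.2. Start the two chains from the ordered outcomes just described, and couple them monotonically. ∎

### 2.3. Proof of Proposition 2.1

We may assume that (α,β′) and (α′,β) are feasible. The minimum and maximum of two corresponding height functions show that (α,β) and (α′,β′) are feasible also.

We pass from α to α′ in three stages: reduce S, raise f one site at a time, and enlarge T. We shall check that each move multiplies Z by a factor which is no smaller for β′ than for β. The proposition follows by multiplying these factors.

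*Reducing S.* Let ξ′ be obtained from ξ by removing a set Q from S. This preserves feasibility. Consider the event that γ₂,…,γ_ℓ are present and that N[Q] lies on the same side of γ₂ as s. It does not depend on the colours in Q. Under ξ it coincides with the rainbow event, since there h = 0 on Q. Hence

$$Z(\xi)=Z(\xi')\;\nu_{\xi'}(h\le1\text{ on }N[Q]).$$

The last event is decreasing in h, and Lemma 2.3 gives the claim.

*Enlarging T.* If Q is added to T, the same argument gives

$$Z(\xi')=Z(\xi)\;\nu_\xi(h\ge\ell-1\text{ on }N[Q]).$$

This event is increasing.

*Raising f.* Let f ≤ f* be the current and target staircases. Both are feasible with the current S and T. Among the sites with f < f*, consider those at which f is least, and choose one, v, that is last among them on its arc from s to t. Raise f(v) by one. The choice of v does not involve β.

The result is a staircase. Indeed, the choice of v forces its predecessor to have height f(v), and its successor to have height f(v)+1.

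The result is also feasible. Let u be another site with prescribed height. If its current and target heights agree, then

$$f(v)+1-f(u)\le f^*(v)-f^*(u)\le \operatorname{dist}(u,v).$$

Otherwise f(u) ≥ f(v), and the same bound is trivial. The opposite Lipschitz inequality is unaffected by raising f(v).

Let ξ′ be obtained from ξ by raising f(v) from i−1 to i. Only an ith step moves. The event that the γ_j with j ≠ i are present and do not touch v is independent of the colour of v. Expressing its probability in two ways gives

$$Z(\xi)\,\nu_\xi(h\ge i-1\text{ on }N[v])=Z(\xi')\,\nu_{\xi'}(h\le i\text{ on }N[v]).\tag{2.2}$$

Both sides are positive. To see this, take height functions h, h′ for ξ, ξ′. The median of h, h′ and the constant i−1 is 1-Lipschitz, satisfies (2.1) for ξ, and takes values in {i−1,i} on N[v].

The first event in (2.2) is increasing and the second is decreasing. By Lemma 2.3, Z(ξ′)/Z(ξ) has the required monotonicity. ∎

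## 3. Proof of Theorem 1.3

Throughout this section, L = ℓ+4, and all scales are integers at least r₀. The constant r₀ is increased finitely many times. The hypotheses are preserved by reflecting H, and by replacing h with ℓ−h (exchanging the colours if ℓ is odd). We use these symmetries freely.

Almost surely there are arbitrarily large bridges of both colours. It follows that every interface starting at a step is finite.

Exhaust H by triangulated discs, each bounded by an interval of ℤ and a path of interior sites. Give this path the boundary height at infinity. The rainbow probabilities converge, and so Proposition 2.1 holds in the half-plane, for finite S and T.

### 3.1. Combs

A state is *flat* if it alters no parameters. There are four flat states called *combs of spacing ρ*, specified by the position of the ith step:

| Comb | Type | Position of the ith step |
|---|---|---|
| $\alpha^-_\rho$ | inner | −(i+2)ρ |
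| $\alpha^+_\rho$ | inner | (ℓ+3−i)ρ |
| $\beta^-_\rho$ | outer | −(ℓ+3−i)ρ |
| $\beta^+_\rho$ | outer | (i+2)ρ |

The inner combs are states at scale Lρ, and the outer combs are states at scale 2ρ. Note that $\alpha^+_\rho$ is the translate of $\alpha^-_\rho$ by (ℓ+5)ρ.

The box-crossing property enters through the next three lemmas, which are proved in Section 4.

**Lemma 3.1.** *For each m there exists c > 0 such that the following holds for large ρ. Let α, β be flat, and suppose that all steps of β lie on one side of the origin. If the 2ℓ steps are at mutual distance at least ρ and lie in an interval of length mρ, then Z(α,β) ≥ c.*

**Lemma 3.2.** *Let σ be an inner comb of spacing ρ, and let β be an outer state at a scale exceeding Lρ. Altering the parameters in D(ρ) changes Z(σ,β) by at most a constant factor.*

*The same holds for an outer comb of spacing ρ, an inner state at scale at most ρ, and alterations at finitely many sites outside D(Lρ).*

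**Lemma 3.3.** *There exist C, ε > 0 such that, whatever the boundary colours:*

(a) *a monochromatic path of interior sites crosses A(r,R) with probability at most* $C(r/R)^{\varepsilon}$;

(b) *four disjoint arcs of interface cross A(r,R) with probability at most* $C(r/R)^{1+\varepsilon}$.

### 3.2. Extreme states

When the four probabilities are positive, put

$$\chi(\alpha,\alpha';\beta,\beta')=\log\frac{Z(\alpha,\beta)Z(\alpha',\beta')}{Z(\alpha,\beta')Z(\alpha',\beta)}.$$

This quantity is additive along chains of states, in either pair of arguments.

We *plug* an inner comb of spacing ρ ≥ 2r *at scale r* as follows. Take all interior vertices of triangles that meet D(r), and give them the colour of the origin.

We plug an outer comb *at scale R*, where R ≥ 2Lρ, in a similar way. Take the interior vertices of triangles that meet {R ≤ |z| ≤ R′}, and give them the boundary colour at infinity. Here R′ is chosen so large that all steps and altered sites of the states under discussion lie in D(R′). No estimate will depend on R′.

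A plug serves as the set S for a comb with sign −, and as the set T for a comb with sign +. In the order of Section 2, every state at the given scale lies between the two plugged combs. The plugs cover all altered parameters. A flat state lies also between the two unplugged combs.

**Lemma 3.4.** *Suppose that α⁻ ≤ α, α′ ≤ α⁺ and β⁻ ≤ β, β′ ≤ β⁺ in this sense, and that the four numbers Z(α^±,β^±) are positive. Then (1.1) holds with Δ = 2χ(α⁻,α⁺;β⁻,β⁺).*

*Proof.* By Proposition 2.1,

$$\begin{aligned}
Z(\alpha^-,\beta)Z(\alpha,\beta^-)&\le Z(\alpha^-,\beta^-)Z(\alpha,\beta),\\
Z(\alpha,\beta)Z(\alpha^+,\beta^-)&\le Z(\alpha,\beta^-)Z(\alpha^+,\beta),\\
Z(\alpha^-,\beta^+)Z(\alpha^+,\beta)&\le Z(\alpha^-,\beta)Z(\alpha^+,\beta^+).
\end{aligned}$$

Set u(α) = Z(α,β⁻) and v(β) = Z(α⁻,β)/Z(α⁻,β⁻), and let χ be the quantity in the statement. The three inequalities give

$$u(\alpha)v(\beta)\le Z(\alpha,\beta)\le e^{\chi}\,u(\alpha)v(\beta).$$

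Apply this to each factor in (1.1). ∎

Take inner combs of spacing 2r, plugged at scale r, and outer combs of spacing 2Lr, plugged at scale Mr, where M = 4L². By Lemmas 3.1 and 3.2, the four probabilities are bounded away from zero. Since Δ is nonincreasing in R, we obtain

$$\Delta(r,R)\le C,\qquad R\ge Mr.\tag{3.1}$$

In particular, at such scales, if Z(α,β) and Z(α′,β′) are positive, then so is Z(α,β′).

### 3.3. Translations

Let a, b : ℤ → {0,…,ℓ}, where a decreases from ℓ to 0 and b increases from 0 to ℓ. Assume that both have unit steps, all lying in [−r,r]. For n > 2r, let F(n) be the rainbow probability for the boundary heights max{a(x), b(x−n)}, with unaltered parameters.

**Proposition 3.5.** *The function F is log-convex. If F(n) > 0 for all large n, then F(n) > 0 for all n ≥ Cr, and*

$$\frac cn\le\log\frac{F(n)}{F(n+1)}\le\frac Cn,\qquad n\ge Cr.\tag{3.2}$$

*The constants do not depend on a, b or r.*

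*Proof.* Translating a to the right raises the heights, and so does translating b to the left. Proposition 2.1 and translation invariance give

$$F(n)^2\le F(n-1)F(n+1).$$

In particular, if two consecutive values of F are positive, then so are all later values.

Let n ≥ 4LMr and ρ = ⌊n/(2LM)⌋. Let F* be the function obtained when a and b are replaced by the steps of $\alpha^-_\rho$ and $\beta^+_\rho$. By Lemma 3.1, F*(m) ≥ c for n ≤ m ≤ 2n. Hence F*(m) > 0 for all m ≥ n.

Apply (3.1) at scale Lρ twice: centred at the left end to replace a, and centred at the right end to replace b. This shows that F(m) > 0 for m ≥ n, and that

$$c\,\frac{F^*(m)}{F^*(n)}\le\frac{F(m)}{F(n)}\le C\,\frac{F^*(m)}{F^*(n)},\qquad m\ge n.$$

Therefore F(2n) ≥ cF(n).

On the rainbow event, the two boundary intervals of height 1 are joined by a monochromatic path. Away from the two ends, this path uses interior sites only. Lemma 3.3(a) gives $F^*(jn)\le Cj^{-\varepsilon}$. Thus F(jn) ≤ F(n)/e for a sufficiently large constant j.

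The sequence d(n) = log F(n) − log F(n+1) is nonincreasing. Consequently

$$n\,d(2n)\le\log\frac{F(n)}{F(2n)}\le C,\qquad (j-1)\,n\,d(n)\ge\log\frac{F(n)}{F(jn)}\ge1,$$

which proves (3.2). ∎

Define Δ₀ as in (1.1), but with all four states flat. Define Δ₁ by requiring only the inner states to be flat.

**Proposition 3.6.** *For R ≥ Cr, we have cr/R ≤ Δ₀(r,R) ≤ Cr/R.*

*Proof.* A flat inner state at scale r lies between $\alpha^-_r$ and $\alpha^+_r$. A flat outer state at scale R lies between two translated combs of spacing r. The upper one has its steps in [R−Lr, R], and the lower one has its steps in [−R, −R+Lr].

The two inner combs differ by a translation of (ℓ+5)r. The quantity χ of Lemma 3.4 is therefore a sum of two terms of the form

$$\log\bigl(F(n)/F(n+(\ell+5)r)\bigr),\qquad n\ge R/2.$$

For the term on the left, we replace h by ℓ−h. Each term is O(r/R) by (3.2).

For the lower bound, let ρ = ⌊r/L⌋ and q = (ℓ+5)ρ. Let β_n be the translate of $\beta^+_\rho$ by n. With F defined by $\alpha^-_\rho$ and $\beta^+_\rho$,

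$$\chi(\alpha^-_\rho,\alpha^+_\rho;\beta_m,\beta_R)=\log\frac{F(R-q)}{F(R)}-\log\frac{F(m-q)}{F(m)}.$$

By (3.2), the first term is at least cq/R, and the second tends to zero as m → ∞. ∎

Since Δ ≥ Δ₀, the lower bound of Theorem 1.3 is proved.

We note for later use that

$$Z(\alpha^\pm_\rho,\beta^\pm_{\rho'})>0,\qquad \rho'\ge 2LM\rho.\tag{3.3}$$

Indeed, $\alpha^\pm_\rho$ has positive probability against distant translates of $\beta^+_\rho$, by log-convexity. Also $\beta^\pm_{\rho'}$ has positive probability against an inner comb of spacing ⌊ρ′/(LM)⌋, by Lemma 3.1. Now use (3.1).

### 3.4. Removal of the plugs

Let K ≥ 10L be an integer. The constants C below do not depend on K.

**Lemma 3.7.** (a) *Let σ be an inner comb of spacing Kr, and let σ̂ be this comb plugged at scale r. Let β, β′ be outer states at scale R ≥ MLKr, with Z(σ,β)Z(σ,β′) > 0. Then*

$$|\chi(\sigma,\hat\sigma;\beta,\beta')|\le CK^{-1-\varepsilon}\,\Delta(LKr,R).$$

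(b) *Let τ be an outer comb of spacing ρ = ⌊R/K⌋ ≥ Mr, and let τ̂ be this comb plugged at scale R. Let α, α′ be flat inner states at scale r, with Z(α,τ)Z(α′,τ) > 0. Then*

$$|\chi(\alpha,\alpha';\tau,\hat\tau)|\le CK^{-1-\varepsilon}\,\Delta_1(r,\rho).$$

*Proof.* (a) Let ω be a random colouring of the interior sites of D(Kr), and let ω̂ be ω with the plug recoloured. Prescribing these colourings gives inner states $\sigma^\omega$ and $\sigma^{\hat\omega}$ at scale LKr, and

$$Z(\sigma,\cdot)=E\,Z(\sigma^\omega,\cdot),\qquad Z(\hat\sigma,\cdot)=E\,Z(\sigma^{\hat\omega},\cdot).$$

Let 𝓕 be the event that four disjoint arcs of interface cross A(4r,Kr/2). It is determined by ω. We claim that, off 𝓕,

$$Z(\sigma^\omega,\cdot)=Z(\sigma^{\hat\omega},\cdot).\tag{3.4}$$

Follow the interface from each step until it reaches another step, or a triangle with a vertex in the plug. These arcs are the same for ω and ω̂. The number that reach the plug is even, and each of them crosses the half-annulus. Off 𝓕 this number is 0 or 2. In the second case, the two steps concerned must be joined to each other, whatever the colours in the plug. This proves (3.4).

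Write δ = Δ(LKr,R), which is bounded by (3.1). Put

$$\lambda=\frac{Z(\sigma,\beta')}{Z(\sigma,\beta)},\qquad g(\cdot)=Z(\cdot,\beta')-\lambda Z(\cdot,\beta).$$

By (1.1) and Lemma 3.2, every colouring ω satisfies

$$|g(\sigma^\omega)|\le(e^\delta-1)\,\lambda\,Z(\sigma^\omega,\beta)\le C\delta\,\lambda\,Z(\hat\sigma,\beta).$$

Since g(σ) = 0, equation (3.4) and Lemma 3.3(b) yield

$$|g(\hat\sigma)|=\bigl|E\bigl[g(\sigma^{\hat\omega})-g(\sigma^\omega);\,\mathcal F\bigr]\bigr|\le C\delta K^{-1-\varepsilon}\,\lambda\,Z(\hat\sigma,\beta).$$

That is, $|e^\chi-1|\le C\delta K^{-1-\varepsilon}$. As |χ| ≤ δ is bounded, the claim follows.

(b) Exchange the roles of the two ends. Let ω colour the interior sites with Lρ < |v| ≤ R′+w, and let 𝓕 refer to A(2Lρ,R/2). The states $\tau^\omega$ and $\tau^{\hat\omega}$ are outer states at scale ρ. The inner states remain flat, so the same calculation applies with δ = Δ₁(r,ρ). ∎

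*Proof of the upper bound in Theorem 1.3.* Assume that R/r ≥ C₁K, for a sufficiently large constant C₁. All probabilities used below are then positive, by (3.3) and Lemma 3.2.

Apply Lemma 3.4 to the inner combs $\alpha^\pm_r$ and to outer combs of spacing ρ = ⌊R/K⌋, plugged at scale R. Removing the two plugs by Lemma 3.7(b) gives

$$\Delta_1(r,R)\le 2\Delta_0(Lr,\rho)+CK^{-1-\varepsilon}\Delta_1(Lr,\rho).\tag{3.5}$$

Next take inner combs of spacing Kr, plugged at scale r, and outer combs of spacing ρ′ = ⌊R/(2L)⌋, plugged at scale R. Removing the inner plugs by Lemma 3.7(a) gives

$$\Delta(r,R)\le 2\Delta_1(LKr,\rho')+CK^{-1-\varepsilon}\Delta(LKr,\rho').\tag{3.6}$$

Let Φ(t) = t · sup{Δ(r,R) : r ≥ r₀, R ≥ tr}, and define Φ₁ similarly using Δ₁. By (3.1), both functions are bounded on bounded subintervals of [M,∞). Write t′ = t/(4L²K). For all large t, Proposition 3.6 and (3.5)–(3.6) give

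$$\Phi_1(t)\le CK+CK^{-\varepsilon}\Phi_1(t'),\qquad \Phi(t)\le CK\,\Phi_1(t')+CK^{-\varepsilon}\Phi(t').$$

Fix K so that $CK^{-\varepsilon}\le 1/2$. By iteration, Φ₁ is bounded, and then so is Φ. ∎

## 4. Remaining proofs

### 4.1. Proofs of Lemmas 3.1 and 3.2

*Proof of Lemma 3.1.* For 1 ≤ i < ℓ, there are two boundary intervals of height i, each of length at least ρ−1. Choose a half-annulus of thickness ρ/2, with integer centre, whose feet lie in the middle portions of these intervals. Semicircles on nested diameters are disjoint, so the ℓ−1 half-annuli are disjoint.

With probability at least c(m), the ith half-annulus contains a bridge of colour i mod 2 for every i. These bridges cut the half-plane into ℓ regions, each having exactly one pair of steps on its boundary. The rainbow event follows. ∎

*Proof of Lemma 3.2.* Take $\sigma=\alpha^-_\rho$, with arbitrary parameters in D(ρ), and condition on the rainbow event if it has positive probability. Let

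$$B_i=\{h\le i-1\text{ on }D((i+1)\rho)\}.$$

This event depends on γ_i only. Let B_{ℓ+1} be the certain event.

Condition on the γ_j with j ≠ i, and suppose that B_{i+1} occurs. The half-annulus A((i+4/3)ρ, (i+5/3)ρ) is then at distance more than w from J⁺. With probability at least c, the fresh colours of Lemma 2.2 contain a low bridge in this half-annulus. The bridge remains low after J⁻ is coloured, and its boundary neighbours are low. The interface γ_i starts outside the bridge and cannot cross it, so B_i occurs.

Taking i = ℓ,…,1 in turn, we find that B₁ has conditional probability at least $c^\ell$. On B₁, no γ_i touches D(ρ). The unconditional probability of the rainbow event together with B₁ is therefore independent of the parameters in D(ρ). For any choice of these parameters, it lies between $c^\ell Z$ and Z. This proves the claim for $\alpha^-_\rho$.

For $\beta^+_\rho$, use the events {h ≥ i outside D((i+3)ρ)} in the order i = 1,…,ℓ. The ith event is forced by a high bridge in A((i+7/3)ρ, (i+8/3)ρ). The other two combs follow by symmetry. ∎

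### 4.2. Proof of Lemma 3.3

A bridge blocks all interior paths of the opposite colour. Part (a) follows on using disjoint half-annuli of ratio 2.

For (b), call an arc of interface *free* if it touches no boundary site. Let Y(r,R) be the number of free arcs that run inside A(r,R) from one semicircle to the other. We first show that

$$E\,Y(r,R)\le Cr/R.\tag{4.1}$$

Suppose that m free arcs cross A(R/5,R/2). The left sides of alternate arcs give at least m/4 disjoint interior crossings of a slightly smaller half-annulus, all of one colour. Each colour crosses with probability at most 1−c. By the BK inequality [10, Section 2.3],

$$E\,Y(R/5,R/2)\le C.\tag{4.2}$$

The same argument proves (4.1) whenever 2 ≤ R/r ≤ 100, so assume that R > 100r.

Let x ∈ 10rℤ with |x| ≤ R/10. Consider the free arcs γ that run from {|z−x| = r} to {|z| = R/2} within the region between these semicircles. By translation invariance, their mean number is at least E Y(r,R). Call such an arc *anchored* if both of the following hold:

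- its left side is joined, by a path of its own colour in x+A(2r,3r), to a neighbour of a boundary site on the left of x;
- its right side is joined, by a path of its own colour in x+A(3r,4r), to a neighbour of a boundary site on the right of x.

Condition on a given curve γ being such an arc, and on the colours of the sites it touches. The other sites retain their product law. Replace the touched sites by independent copies, and follow a bridge of the appropriate colour until it first meets a touched site. This shows that γ is anchored with conditional probability at least c².

Two anchored arcs with centres x < x′ cannot have the same endpoint on {|z| = R/2}. If they did, one would contain the other; call the longer one Γ. The right anchor at x reaches the right side of Γ, and the left anchor at x′ reaches its left side. Their four endpoints alternate along the boundary of D(R/2) slit by Γ, so the two anchors must meet. This is impossible, since they have opposite colours and distinct feet.

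Distinct anchored arcs thus contain distinct free crossings of A(R/5,R/2). There are at least cR/r centres, and (4.1) follows from (4.2).

Suppose now that four disjoint arcs cross A(r,R), and order them from left to right. A triangle carries at most one segment of interface. Hence the portions of the second and third arcs in A(2r,R/2) are free. Let γ be a portion of the second arc that crosses this half-annulus. The right side of the third arc contains a monochromatic interior crossing of A(3r,R/3) which avoids the sites touched by γ.

Sum over the possible curves γ. By independence, part (a) and (4.1), the probability in (b) is at most

$$E\,Y(2r,R/2)\cdot C(r/R)^\varepsilon\le C(r/R)^{1+\varepsilon}.$$

∎

### 4.3. Proof of Corollary 1.4

Add the boundary row ℤ × {0}, and place a site with parameter 0 in each face. The resulting half-plane model has the box-crossing property [15, 22].

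Take ℓ = 2k. Give the sites (x_i,0) and (n+y_{k+1−i},0) the height 2(k−i)+1, and give the other boundary sites the intervening even heights. The rainbow event is then E_n(x,y). It has positive probability for n ≥ Cr, as is seen by drawing nested rectangular paths. Part (a) is now Proposition 3.5.

For every m ≥ n, the right end at m is an outer state at scale ⌊n/2⌋. By Theorem 1.3, the ratios

$$P(E_m(x,y))\,/\,P(E_m(x^\circ,y))$$

agree up to a factor 1+O(r/n), uniformly in m ≥ n and in the admissible y. They therefore converge, at this rate, to a positive limit u(x) not depending on y. The same argument at the right end supplies v(y), and this proves the formula in (b).

If x is the translate of x° by q > 0 and y = x°, then P(E_n(x,y)) = z_{n−q}. By (a), u(x) = v(y) = 1, and the relative error is of exact order q/n.

Finally, each colouring ω of D(r) turns the inner state α given by x into an inner state $\alpha^\omega$. Writing β_n for the right end,

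$$P(\omega\mid E_n(x,y))=P(\omega)\,\frac{Z(\alpha^\omega,\beta_n)}{Z(\alpha,\beta_n)}.$$

By Theorem 1.3, the last ratio converges with relative error O(r/n), to a limit not depending on y. Summing over ω ∈ B proves (c). ∎
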